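\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{tikz}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\begin{document}

\title{Greedy list coloring of the square of sparse graphs with large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study list colorings of the square of a sparse graph, in which vertices at distance at most two must get different colors.

Bonamy, L\'ev\^eque and Pinlou proved that lists of size $\Delta+1$ suffice when the maximum average degree is less than $3-\epsilon$ and the maximum degree $\Delta$ is large enough in terms of $\epsilon$. Their proof combines global discharging with a list edge coloring theorem of Borodin, Kostochka and Woodall, and it requires $\Delta\geq 3/\epsilon^2$.

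We give a short proof that uses only Hall's theorem, greedy coloring and one count of the edges. It applies as soon as $\Delta\geq 60/\epsilon$, which is best possible up to the constant. The argument also covers list injective coloring.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, unless they are called multigraphs. The \emph{square} $G^2$ of a graph $G$ is obtained by joining every two vertices at distance two. We write $\chi^2_\ell(G)$ for the least $k$ such that, whenever every vertex is given a list of $k$ colors, $G^2$ has a proper coloring from these lists. Each closed neighborhood of $G$ is a clique of $G^2$, so $\chi^2_\ell(G)\geq\Delta(G)+1$, where $\Delta(G)$ is the maximum degree.

Wang and Lih~\cite{wl03} conjectured that $\Delta(G)+1$ colors are enough for the square of a planar graph of girth at least five and large maximum degree. This fails for girth six~\cite{bgint04}, but it holds from girth seven on, even with lists~\cite{bin08}.

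Outside the plane, the usual measure of sparseness is the \emph{maximum average degree} $\mad(G)$, the largest value of $\ad(G')=2|E(G')|/|V(G')|$ over the nonempty subgraphs $G'$ of $G$. Bonamy, L\'ev\^eque and Pinlou~\cite{blp14a}, and independently Cranston and \v{S}krekovski~\cite{cs14}, showed that $\chi^2_\ell(G)=\Delta(G)+1$ if $\mad(G)<\frac{14}{5}-\epsilon$ and $\Delta(G)$ is large in terms of $\epsilon$. The first three authors then raised $\frac{14}{5}$ to $3$.

\begin{theorem}[Bonamy, L\'ev\^eque and Pinlou~\cite{blp14}]\label{thm:blp}
For each $\epsilon>0$ there is a number $f(\epsilon)$ such that $\chi^2_\ell(G)=\Delta(G)+1$ whenever $\mad(G)<3-\epsilon$ and $\Delta(G)\geq f(\epsilon)$.
\end{theorem}

They take $f(\epsilon)=3/\epsilon^2$ for $\epsilon\leq\frac1{20}$, and $f(\epsilon)=1200$ otherwise. We know of no other proof of Theorem~\ref{thm:blp}. For results with more than $\Delta(G)+1$ colors, see Yancey~\cite{y15} and the survey of Cranston~\cite{c23}.

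The following example, from~\cite{bgint04} and discussed in~\cite{blp14}, shows that $3$ cannot be increased. For $p\geq2$, let $G_p$ consist of two vertices joined by $p$ internally disjoint paths, one of length two and the others of length three. Then $\Delta(G_p)=p$ and $\mad(G_p)=3-\frac{5}{2p+1}$, while $G_p^2$ contains a clique of size $p+2$. The example also shows that $f(\epsilon)$ must be at least of order $1/\epsilon$. We give a simpler proof of Theorem~\ref{thm:blp}, which attains this order.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer. If $\Delta(G)\leq k$ and $\mad(G)<3-\frac{60}{k+20}$, then $\chi^2_\ell(G)\leq k+1$.
\end{theorem}

Taking $k=\Delta(G)$ gives Theorem~\ref{thm:blp} with $f(\epsilon)=60/\epsilon$. For every $\epsilon>0$, this is at most the value in~\cite{blp14}.

We keep from~\cite{blp14} the idea of comparing, in a minimal counterexample, the number of certain \emph{weak components} with the number of vertices of large degree. Our weak trees are a variant of these components, and our local reductions are variants of the ones used there. In~\cite{blp14}, the components are built from an inductively defined set and are separated according to their size. The small ones are treated with the Borodin--Kostochka--Woodall extension~\cite{bkw97} of Galvin's theorem~\cite{g95}, and discharging completes the proof.

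What is new here is that weak trees of every size can be colored greedily, once each vertex of large degree involved has two trees of its own (Lemma~\ref{lem:trees}). This removes both the edge coloring theorem and the distinction by size, and a direct count then replaces the discharging. The greedy coloring uses two classical devices: following a tree order so that each vertex still has an uncolored neighbor, and choosing an early color so that it costs a later vertex nothing. They go back to Lov\'asz's proof of Brooks' theorem~\cite{l75} and to its list version~\cite{ert80}.

Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof}, and Section~\ref{sect:inj} adapts the proof to injective coloring.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Suppose that a graph $\Gamma$ contradicts the theorem, and fix lists $L(v)$ of $k+1$ colors from which $\Gamma^2$ cannot be colored. All colorings below are proper and use these lists. Let $G=(V,E)$ be a minimal subgraph of $\Gamma$ whose square cannot be colored. We will show that $\ad(G)\geq 3-\frac{60}{k+20}$, which contradicts the bound on $\mad(\Gamma)$.

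\subsection{Terminology and notation}

The degree $d(v)$, the neighborhood $N(v)$ and the closed neighborhood $N[v]$ are always taken in $G$. Two vertices \emph{conflict} if they are adjacent in $G^2$. In a partial coloring, a color of $L(v)$ is \emph{available} for $v$ if no vertex that conflicts with $v$ has it. A vertex $v$ is \emph{light} if $\sum_{w\in N(v)}d(w)\leq k$. A light vertex conflicts with at most $k$ vertices, so it always has an available color.

We partition $V$ into three sets:
\begin{itemize}
\item $B$ is the set of vertices of degree greater than $k/4$;
\item $T$ is the set of vertices of degree $2$ that are not in $B$ and have no neighbor in $B$;
\item $R$ is the set of all other vertices.
\end{itemize}
Every vertex of $T$ is light. A vertex $v\in R$ is \emph{weak} if it has exactly one neighbor in $B$, denoted $b(v)$, and all its other neighbors are in $T$. Let $W$ be the set of weak vertices. For $v\in R$, we set
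\[
\sigma(v)=|N(v)\cap R|+2\,|N(v)\cap B|.
\]

\subsection{Forbidden configurations}

\begin{lemma}\label{lem:light}
The graph $G$ has minimum degree at least $2$. For every edge $uv$, the graph $G^2-\{u,v\}$ can be colored, and so $u$ and $v$ are not both light.
\end{lemma}

\begin{proof}
If $d(v)\leq1$, then $G^2-v=(G-v)^2$ can be colored by minimality. Since $v$ is light, the coloring extends to $G^2$, a contradiction. If $uv$ is an edge, then $G^2-\{u,v\}$ is a subgraph of $(G-uv)^2$, so it can be colored by minimality. If $u$ and $v$ were both light, this coloring would extend to $G^2$.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have $\sigma(v)=2$ for $v\in W$, and $\sigma(v)\geq3$ for $v\in R\setminus W$.
\end{lemma}

\begin{proof}
The first statement is immediate. Suppose that $v\in R\setminus W$ and $\sigma(v)\leq2$. Then $v$ has no neighbor in $B$ and at most two in $R$. Hence $\sum_{w\in N(v)}d(w)\leq 2\cdot\frac k4+2d(v)\leq k$, and $v$ is light. Since $v\notin T$, we have $d(v)\geq3$, so $v$ has a neighbor in $T$. This neighbor is also light, contrary to Lemma~\ref{lem:light}.
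\end{proof}

\subsection{Global structure}

By Lemma~\ref{lem:light}, no two vertices of $T$ are adjacent, so both neighbors of a vertex of $T$ are in $R$. Let $H$ be the multigraph on $R$ that has one edge for each vertex of $T$, joining its two neighbors. A \emph{weak tree} is a component of $H$ that is a tree and contains only weak vertices. Observe that a weak vertex $v$ can conflict only with vertices of $T$, with vertices of $N[b(v)]$, and with its neighbors in $H$.

We use Hall's theorem~\cite{h35}: finitely many sets have distinct representatives if, for every $j$, the union of any $j$ of them has at least $j$ elements.

\begin{lemma}\label{lem:trees}
There are at most $2|B|$ weak trees.
\end{lemma}

\begin{proof}
Suppose that there are more. We select and order some vertices, and then use them to color $G^2$.

\begin{claim}\label{cl:hall}
There are a nonempty set $U\subseteq B$ and two neighbors $x_u,z_u$ of each $u\in U$ such that these $2|U|$ neighbors lie in distinct weak trees, and $b(v)\in U$ for every vertex $v$ of these trees.
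\end{claim}

\begin{proof}
For a family $\mathcal F$ of weak trees, let $b(\mathcal F)$ be the set of all $b(v)$ with $v$ in a tree of $\mathcal F$. Take a minimal family $\mathcal F$ with $|\mathcal F|>2|b(\mathcal F)|$, and let $U=b(\mathcal F)$. For each nonempty $A\subseteq U$, at least $2|A|$ trees of $\mathcal F$ contain a neighbor of a vertex of $A$. Otherwise, removing these trees would leave a smaller family $\mathcal F'$ with $|\mathcal F'|>2|U\setminus A|\geq2|b(\mathcal F')|$. Now apply Hall's theorem, taking for each $u\in U$ two copies of the set of trees of $\mathcal F$ that contain a neighbor of $u$.
\end{proof}

Root the tree containing $x_u$ at $x_u$, and root the tree containing $z_u$ arbitrarily. Parents, children, depths and descendants refer to these rooted trees of $H$. A vertex is not a descendant of itself.

\begin{claim}\label{cl:order}
We can choose the vertices $z_u$ and order $U$ so that $b(v)$ comes strictly after $u$ whenever $v$ is a descendant of $z_u$.
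\end{claim}

\begin{proof}
Keep the rooted trees and the vertices $x_u$ fixed. Among all choices of the $z_u$ in these trees that satisfy Claim~\ref{cl:hall}, take one with the largest sum of depths. Draw an arc from $u$ to $b(v)$ for each descendant $v$ of $z_u$. Suppose that this digraph on $U$ has a directed cycle, possibly a loop. For each arc $uu'$ of the cycle, replace $z_{u'}$ by a descendant of the old $z_u$ that is a neighbor of $u'$. Each tree still contains exactly one selected vertex, and the sum of depths has increased, a contradiction. So the digraph is acyclic, and we order $U$ so that all arcs go forward.
\end{proof}

Let $X$ consist of the vertices $x_u$ and $z_u$, for $u\in U$, and all their descendants (see Figure~\ref{fig:trees}). A weak vertex has degree at least $2$, so $G$ has an edge between $X$ and $T$. By Lemma~\ref{lem:light}, we can therefore color $G^2-(X\cup T)$. We extend this coloring one vertex at a time, leaving $T$ to the end.

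\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 unc/.style={draw,circle,fill=white,minimum size=7pt,inner sep=0pt},
 col/.style={draw,circle,fill=black,minimum size=7pt,inner sep=0pt}]
\node[draw,rectangle,fill=black,minimum size=8pt,inner sep=0pt,label=above:$u$] (u) at (0,0) {};
\node[unc,label=left:$x_u$] (x) at (-2,-1) {};
\node[unc] (x1) at (-2.6,-2) {};
\node[unc] (x2) at (-1.4,-2) {};
\node[unc,label=right:$z_u$] (z) at (2,-1) {};
\node[unc] (z1) at (1.4,-2) {};
\node[unc] (z2) at (2.6,-2) {};
\node[col] (p) at (3,0) {};
\node[col] (s) at (4,-1) {};
\draw (x)--(u)--(z);
\draw[dashed] (x1)--(x)--(x2);
\draw[dashed] (z1)--(z)--(z2);
\draw[dashed] (z)--(p)--(s);
\end{tikzpicture}
\caption{The two trees of a vertex $u\in U$. Dashed edges belong to $H$, white vertices belong to $X$, and black vertices are already colored. Other edges to $U$ are omitted.}
\label{fig:trees}
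\end{figure}

At any moment, let $m(u)$ be the number of uncolored neighbors of $u\in U$. Then $N[u]$ contains at most $k+1-m(u)$ colored vertices. So, while $T$ is uncolored, an uncolored vertex $v\in X$ with $c$ colored neighbors in $H$ has
\begin{equation}\label{eq:avail}
\text{at least } m(b(v))-c \text{ available colors.}
\end{equation}

\begin{enumerate}
\item \emph{Color the vertices $x_u$ in turn, as follows.} No neighbor of $x_u$ in $H$ is colored, and the only one of $z_u$ that can be colored is its parent. By~\eqref{eq:avail}, at least $m(u)$ colors are available for $x_u$, and at least $m(u)-1$ for $z_u$. Set aside $m(u)-1$ of the latter, and give $x_u$ an available color outside this set. This decreases $m(u)$ by one, so now
\begin{equation}\label{eq:inv}
z_u \text{ has at least } m(u) \text{ available colors.}
\end{equation}

\item \emph{Color the descendants of the vertices $x_u$, parents before children.}

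\item \emph{For each $u\in U$, in the order of Claim~\ref{cl:order}, color $z_u$ and then its descendants, parents before children.}

\item \emph{Color the vertices of $T$.}
\end{enumerate}

It remains to check that each vertex in Steps~2 to~4 has an available color when its turn comes.

Consider first $z_u$. Its children and the vertices of $T$ are colored after it, and its parent, if any, was colored from the start. So every vertex that conflicts with $z_u$ and is colored between $x_u$ and $z_u$ is a neighbor of $u$. Coloring such a vertex decreases $m(u)$ by one and takes at most one color from $z_u$. Thus~\eqref{eq:inv} still holds when we reach $z_u$, and then $m(u)\geq1$ because $z_u$ is uncolored.

Consider next a descendant $v$ of some $x_u$ or $z_u$. When we reach $v$, its only colored neighbor in $H$ is its parent. Moreover, $z_{b(v)}$ is still uncolored: this is clear in Step~2, and follows from Claim~\ref{cl:order} in Step~3. We have $z_{b(v)}\neq v$, since each tree contains only one selected vertex. Hence $m(b(v))\geq2$, and~\eqref{eq:avail} gives a color for $v$.

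Finally, the vertices of $T$ are light. We have colored $G^2$, a contradiction.
\end{proof}

\subsection{Counting the edges}

\begin{lemma}\label{lem:count}
We have $\ad(G)\geq 3-\frac{60}{k+20}$.
\end{lemma}

\begin{proof}
A component of $H$ with $s$ vertices has at least $s-1$ edges, and at least $s$ if it is not a tree. So it has at least as many edges as weak vertices, unless it is a weak tree, in which case it has one fewer. By Lemma~\ref{lem:trees},
\[
|T|=|E(H)|\geq|W|-2|B|.
\]
Exactly $2|T|$ edges of $G$ meet $T$. The sum of $\sigma$ over $R$ counts twice each edge inside $R$ and each edge between $R$ and $B$. With Lemma~\ref{lem:sigma}, we obtain
\[
2|E|\;\geq\;4|T|+3|R|-|W|\;\geq\;3|T|+3|R|-2|B|\;=\;3|V|-5|B|.
\]
Summing the degrees over $B$ gives $\frac k4|B|\leq2|E|$. Therefore $3|V|\leq2|E|\left(1+\frac{20}{k}\right)$, that is, $\ad(G)\geq\frac{3k}{k+20}=3-\frac{60}{k+20}$.
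\end{proof}

This is the contradiction we wanted, and Theorem~\ref{thm:main} is proved.

\section{List injective coloring}\label{sect:inj}

In an \emph{injective coloring}, only vertices with a common neighbor are required to get different colors. Let $\chi^i_\ell(G)$ be the least list size that guarantees such a coloring. Clearly $\chi^i_\ell(G)\geq\Delta(G)$. It was observed in~\cite{blp14} that Theorem~\ref{thm:blp} has an injective analogue with one color fewer, and the same is true of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:inj}
Let $k$ be a positive integer. If $\Delta(G)\leq k$ and $\mad(G)<3-\frac{60}{k+20}$, then $\chi^i_\ell(G)\leq k$.
\end{theorem}

\begin{proof}
Repeat Section~\ref{sect:proof} with lists of size $k$, replacing $G^2$ by the graph in which two vertices are adjacent when they have a common neighbor in $G$. The list size is used in only two places. First, a light vertex $v$ now conflicts with at most $\sum_{w\in N(v)}(d(w)-1)\leq k-1$ vertices, so it still always has an available color. Second, a weak vertex $v$ no longer conflicts with $u=b(v)$, and $N(u)$ contains at most $k-m(u)$ colored vertices, so~\eqref{eq:avail} still holds.
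\end{proof}

\section{Conclusion}

Let $\epsilon_k$ be the least number such that $\chi^2_\ell(G)\leq k+1$ for all graphs $G$ with $\Delta(G)\leq k$ and $\mad(G)<3-\epsilon_k$. For $k\geq2$, the graph $G_k$ and Theorem~\ref{thm:main} give
\[
\frac{5}{2k+1}\;\leq\;\epsilon_k\;\leq\;\frac{60}{k+20}.
\]
So $\epsilon_k$ has order $1/k$. We chose the threshold $k/4$ to keep the argument short and did not try to optimize the constant.

\begin{question}
Does $k\epsilon_k$ converge as $k$ tends to infinity, and if so, to what value?
\end{question}

\end{document}
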